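# Time-optimal information transmission through spin chain quantum wires with a single switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to 50 spins have shown that one on-off switch at the end of a uniform spin chain permits fast and accurate state transfer. We determine the optimal trade-off between time and fidelity for long chains. We derive a closed-form bound that holds for every actuator at the sender's end, and construct switching sequences that attain it. For an XY chain of $N\gg1$ spins, switching the first coupling gives fidelity $0.9999$ in time $8.1N$, and no such actuator can do so in time $8.09N$. For a Heisenberg chain the same fidelity requires a time of about $3183N$, which is attained if the switch also shifts the energy of the first spin.

&nbsp;

A chain of permanently coupled spins can carry a qubit between nearby registers without converting it into a photon [1]. In a long uniform chain, however, dispersion spoils the transfer, and most remedies involve both ends of the wire. One can engineer all the couplings [2] or those near the two ends [3]. One can apply strong static fields near both ends, for which an error $E$ in time $O(N/E)$ was recently proved [4]. The sender and the receiver can also cooperate to launch and catch a shaped wave packet [5,6].

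Less is known when only one end can be touched. A single actuator suffices for controllability [7], and repeated gates at one end give arbitrarily high fidelity [8], but neither result determines the time required. Schirmer and Pemberton-Ross [9] numerically optimized the times at which the first coupling is switched on and off. For XY and Heisenberg chains with $N\le50$ they found fidelities above $0.9999$ at $T\approx10N$. Later work includes numerical pulses of duration about $N^2$ for swap gates [10], numerical pulses of duration $O(N)$ for chains with weakened end couplings [11], general lower bounds on control times [12], and computed certificates for finite chains controlled at both ends [13]. To our knowledge it has remained unproved that a single switch achieves linear transfer time, and the optimal time has been unknown. In this Letter we prove linear scaling for the XY chain with the switch of Ref. [9] and find the optimal constant, which is below 10. We also show that the law $T\approx 10N$ must fail for long Heisenberg chains, and we find the law that replaces it.

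We consider $N$ spins with nearest-neighbor couplings $J^x=J^y=1$ and $J^z=\Delta$, where $|\Delta|\le1$. The XY chain has $\Delta=0$ and the Heisenberg chain has $\Delta=1$. On the first excitation subspace the Hamiltonian is, up to a constant,

$$H_1=\sum_{n=1}^{N-1}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+\Delta\big(|1\rangle\langle1|+|N\rangle\langle N|\big).\tag{1}$$

Let $H_B$ be the same Hamiltonian for the bus formed by spins $2,\dots,N$. Its spectrum lies in $[-2,2]$. With the first coupling switched off we have, again up to a constant,

$$H_2=\Omega|1\rangle\langle1|+H_B .\tag{2}$$

The *plain switch* of Ref. [9] has $\Omega=2\Delta$. A *detuning switch* also shifts the energy of spin 1 to a fixed value with $|\Omega|>2$. For the Heisenberg chain an arbitrarily small shift is enough. Both are single, local, binary actuators.

The objective is to minimize the error $E=1-|\langle N|U|1\rangle|^2$, where $U$ is generated by switching $K$ times between $H_1$ and $H_2$. Let $E_N(T)$ be the infimum of $E$ over all sequences of duration at most $T$. Define

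$$\rho(k)=\frac2\pi\,\frac{\sin^2k}{1-2\Delta\cos k+\Delta^2},\qquad \epsilon(\tau)=\int_{\substack{0<k<\pi\\ 2\tau\sin k<1}}\rho(k)\,dk .\tag{3}$$

Spin waves have speed $2\sin k$, so $\epsilon(\tau)$ is the weight in $|N\rangle$ of the waves that are too slow to cross the chain in time $\tau N$. For $\tau\ge\frac12$ and $\kappa=\arcsin\frac1{2\tau}$,

$$\epsilon_{\rm XY}(\tau)=\frac{2\kappa-\sin2\kappa}{\pi},\qquad \epsilon_{\rm Heis}(\tau)=\frac{2\kappa}{\pi}.\tag{4}$$

We prove three statements, each for fixed $\tau$ and $N\to\infty$.

**(A)** *Let $H_C(t)$ be any Hermitian matrix supported on the first $\ell=o(N)$ spins, of any strength and time dependence. Evolution under $H_1+H_C(t)$ for a time $T\le\tau N$ has $E\ge\epsilon(\tau)-o(1)$, uniformly in $H_C$.*

**(B)** *For the XY chain with the plain switch, $E_N(\tau N)\to\epsilon(\tau)$ for every $\tau\ge9/2$. The limit is attained with $K\le4\tau N/\pi$.*

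**(C)** *For every $|\Delta|\le1$ and every detuning switch, $E_N(\tau N)\to\epsilon(\tau)$ for every $\tau>0$. The limit is attained with $K=O(N)$.*

For small errors the optimal time is therefore $T\approx N(6\pi E)^{-1/3}$ for the XY chain and $T\approx N/(\pi E)$ for the Heisenberg chain (Table I). In particular, $\epsilon_{\rm XY}(8.1)=0.9994\times10^{-4}$ and $\epsilon_{\rm XY}(8.09)=1.003\times10^{-4}$. In contrast, $\epsilon_{\rm Heis}(10)=0.0318$, so a long Heisenberg chain cannot reach even 97% fidelity at $T=10N$. This does not conflict with the simulations of Ref. [9]. For $N\le50$ the slow interval $k<0.05$ is narrower than the mode spacing $\pi/N$, so those chains are far from the limit.

| Error $E$ | $10^{-3}$ | $10^{-4}$ | $10^{-5}$ | $10^{-6}$ |
|---|---|---|---|---|
| $T/N$, XY | 3.76 | 8.10 | 17.4 | 37.6 |
| $T/N$, Heisenberg | 318 | 3183 | $3.18\times10^4$ | $3.18\times10^5$ |

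*Table I. Optimal transfer times for $N\to\infty$, evaluated from Eq. (4). A detuning switch attains all entries. The plain switch attains the XY entries with $E\le10^{-4}$.*

Throughout the proofs we study transfer from $|N\rangle$ to $|1\rangle$. This is equivalent, because $\langle N|U|1\rangle=\langle1|U^{\mathsf T}|N\rangle$ and $U^{\mathsf T}$ is generated by the transposed Hamiltonians in reverse order. The sender thus plays our sequences backwards. We use the standard estimates for oscillatory integrals: integration by parts, van der Corput's second-derivative bound, and stationary phase [14]. Implied constants may depend on any fixed parameter, but not on $N$ or on the time $t$.

We begin with the bound (A). Its ingredients are familiar from the ballistic spreading of quantum walks [15] and from the boundary control of discretized wave equations [16]. Following Haselgrove [6], extend the chain by fictitious spins $n\le0$, and remove the term $\Delta|1\rangle\langle1|$. In terms of $d=N+1-n\ge1$, this half-infinite chain has the complete orthonormal family of standing waves

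$$e_k(d)=\sqrt{\frac2\pi}\;\frac{\sin kd-\Delta\sin k(d-1)}{|1-\Delta e^{ik}|},\qquad 0<k<\pi ,$$

with energies $2\cos k$ and $e_k(1)^2=\rho(k)$. Given a smooth function $0\le\chi\le1$ with compact support in $(0,\pi)$, let $\xi(t)$ be the freely evolving packet with amplitudes

$$x_n(t)=\int_0^\pi\chi(k)\,e_k(1)\,e_k(d)\,e^{-2it\cos k}\,dk .\tag{5}$$

The phases in this integral have $k$-derivatives $\pm d+2t\sin k$.

Choose $\chi$ supported where $2\tau\sin k<1$. For $n\le\ell+1$, $0\le t\le\tau N$ and large $N$, these derivatives exceed a fixed multiple of $d$ in modulus. Two integrations by parts give $x_n=O(d^{-2})$. Let $\zeta$ be the restriction of $\xi$ to $\ell<n\le N$. Then $H_C\zeta=0$, and

$$(i\partial_t-H_1-H_C)\zeta=x_\ell|\ell+1\rangle-x_{\ell+1}|\ell\rangle=O(N^{-2}).$$

By unitarity, $U\zeta(0)=\zeta(T)+O(1/N)$. Since $\langle1|\zeta(T)\rangle=0$,

$$|\langle1|U|N\rangle|\le\big\||N\rangle-\xi(0)\big\|+O(1/N)=\Big[\int(1-\chi)^2\rho\,dk\Big]^{1/2}+O(1/N).$$

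Letting $\chi$ increase to the indicator function of the slow set proves (A).

To attain the bound we keep the coupling off, except for pulses of duration $0\le\theta_p=O(N^{-1/2})$ centered at the times $t_p=pq$, $p=1,2,\dots$, with $q$ fixed. Put

$$V=H_1-H_2=|1\rangle\langle2|+|2\rangle\langle1|+(\Delta-\Omega)|1\rangle\langle1|-\Delta|2\rangle\langle2| .$$

Then $e^{-i\theta H_1}=e^{-i\theta H_2/2}e^{-i\theta V}e^{-i\theta H_2/2}+O(\theta^3)$. There are $O(N)$ pulses, so up to a total error $O(N^{-1/2})$ the system evolves under $H_2$ with instantaneous kicks $e^{-i\theta_pV}$. Dropping a last pulse that extends beyond $T$ costs the same amount. As in Ref. [8], the kicks collect the excitation in the end spin. We write the state as $a|1\rangle+\phi$, with $\phi$ on the bus. We compute the $\theta_p$ in advance from a reference trajectory that starts with a small extra amplitude $a=\delta\in(0,1)$, and let $\delta\to0$ at the end.

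Consider first the XY chain with the plain switch, and take $q=\pi/2$. Start from $\delta|1\rangle+i^{N-1}|N\rangle$. The amplitude of spin $n$ then stays in $(-i)^{n-1}\mathbb R$, so $a$ and $y=i\langle2|\phi\rangle$ are real. A kick changes $y$ by

$$f_p=a\sin\theta_p-y(1-\cos\theta_p).\tag{6}$$

Suppose that $|a|\ge\delta/2$, and prescribe any $f_p=O(N^{-1/2})$ with $af_p\ge0$. For large $N$, the intermediate value theorem gives a solution $\theta_p\in[0,4|f_p|/\delta]$ of Eq. (6). This kick changes $a$ by $O(N^{-1/2})$ and so preserves its sign.

In terms of the $f_p$ the bus evolves linearly. Its modes are $\sqrt{2/N}\sin[(n-1)k_j]$, with $k_j=\pi j/N$ and energies $\omega_j=2\cos k_j$. Expanding in them gives

$$\|\phi(t)\|^2=\frac2N\sum_{j=1}^{N-1}\sin^2k_j\,\Big|\,i^N(-1)^j-\sum_{t_p\le t}f_p\,e^{i\omega_jt_p}\Big|^2,\tag{7}$$

and $a^2=1+\delta^2-\|\phi\|^2$. Emptying the bus requires an oscillating $f_p$, but an on-off switch can only produce the sign of $a$. We therefore add to an oscillating *signal* a slowly varying *carrier* that dominates it. The carrier emits waves of its own. Spin 1 must be able to supply them, and they must all be reabsorbed by time $T$.

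The signal is built from the chirp

$$C_M(t)=M^{-1/2}A(t/M)\cos\!\big[M\Phi(t/M)-\tfrac\pi4\big],\qquad t>M/2,$$

$$\Phi(\sigma)=\sqrt{4\sigma^2-1}-\arccos\frac1{2\sigma},\qquad A(\sigma)^2=\frac2\pi\Phi''(\sigma)=\frac{2}{\pi\sigma^2\sqrt{4\sigma^2-1}},$$

which is Debye's approximation to the Bessel pulse $(M/t)J_M(2t)$. For $k<\pi/2$ we have $\Phi'=2\cos k$ at $\sigma_k=1/(2\sin k)$, and $2\sigma_k\cos k-\Phi(\sigma_k)=\pi/2-k$. Hence $\int C_M(t)e^{2it\cos k}dt$ has a single stationary point, $t=M\sigma_k$, whose leading contribution is $e^{iM(\pi/2-k)}$. The same holds for $k>\pi/2$ by complex conjugation. At $k=k_j$ this contribution equals $i^N(-1)^j$ for $M=N$, and $(-1)^Ni^N(-1)^j$ for $M=3N$. Thus $C_N$ absorbs each wave on its first arrival, and $(-1)^NC_{3N}$ absorbs it on its second.

To keep the carrier weak, we absorb the fast waves in two halves. With $\sigma=t/N$, let

$$S(t)=b_1(\sigma)\,C_N(t)+(-1)^Nb_3(\sigma)\,C_{3N}(t).\tag{8}$$

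Here $b_1=\frac12$ on $(\frac12,1)$, $b_1=1$ on $[1,\tau)$, $b_3=\frac12$ on $(\frac32,3)$, and both vanish elsewhere. Then $|S|\le N^{-1/2}B(\sigma)$, where

$$B(\sigma)=b_1(\sigma)A(\sigma)+3^{-1/2}b_3(\sigma)A(\sigma/3).$$

The population absorbed by the signal will turn out to be

$$P(\sigma)=1-\int_0^\pi\rho(k)\Big[1-b_1(\sigma_k)\mathbf 1_{\sigma_k<\sigma}-b_3(3\sigma_k)\mathbf 1_{3\sigma_k<\sigma}\Big]^2dk .\tag{9}$$

This function is continuous and nondecreasing, with $P(\tau)=1-\epsilon(\tau)$. Since $-\epsilon'(\sigma)=A^2/(2\sigma)$, we have $P'=3A^2/(8\sigma)$ on $(\frac12,1)$ and $P'=A^2/(2\sigma)$ on $(1,\frac32)$.

We describe the carrier $c$ through the wave $w$ that leaves the sender, which returns after one unit of $\sigma$. Let $\lambda=(-1)^{N+1}$, let $w=0$ for $\sigma\le\frac12$, and put

$$c(\sigma)=w(\sigma)+\lambda w(\sigma-1),\qquad W(\sigma)=2\int_{\sigma-1}^{\sigma}w(x)^2dx .\tag{10}$$

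The quantity $W$ will be the population held by this wave. We need a $w$ with three properties:

1. $|c|\ge B$ on $(\frac12,\tau)$, apart from isolated singular points.
2. $W\le P$ on $[0,\tau]$, and $W(\tau)=0$.
3. $c$ is initially positive and changes sign fewer than $\tau$ times, only at points where $W=P$.

Let $I_m=[m-\frac12,m+\frac12)$, and let $\sigma_*\ge\frac72$ be the endpoint of these windows that lies in $(\tau-2,\tau-1]$. Define $v>0$ by

$$v=\tfrac12A\ \text{ on }(\tfrac12,1),\qquad v=\gamma A\ \text{ on }[1,\tfrac32),\qquad v(\sigma)^2=v(\sigma-1)^2+\tfrac12P'(\sigma)\ \text{ on }(\tfrac32,\sigma_*),$$

with a constant $\gamma>1$ fixed below. On each window $I_m$ before $\sigma_*$ set $w=\lambda^{m-1}v$. On $[\sigma_*,\tau-1)$ set $w(\sigma)=\frac12w(\sigma-1)$, and on $[\tau-1,\tau]$ set $w=0$.

We check property 2 first. On $(\frac12,1)$ the derivative of $P-W$ is $A^2(\frac3{8\sigma}-\frac12)$, which is first positive and then negative. Using $\int A^2d\sigma=2\Phi'/\pi$, the values of $P-W$ at the two ends are $0$ and $\frac12-\frac{5\sqrt3}{8\pi}>0$. On $(1,\frac32)$ the derivative is $A^2(\frac1{2\sigma}-2\gamma^2)<0$. For $\gamma=1$ the value at $\sigma=\frac32$ would be

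$$\frac56+\frac1\pi\Big(\frac{23\sqrt3}{8}-\frac{44\sqrt2}{9}-2\arcsin\frac13\Big)=0.00128\ldots>0 .$$

We can therefore fix $\gamma>1$ so that $W(\frac32)=P(\frac32)$, and then $W\le P$ up to $\frac32$. The recursion for $v$ gives $W=P$ on $[\frac32,\sigma_*]$. After $\sigma_*$ we have $|w(\sigma)|\le|w(\sigma-1)|$, so $W$ decreases to $W(\tau)=0$ while $P$ increases.

Property 1 is immediate on $I_1$. On a later window $I_m$ before $\sigma_*$, write $\sigma=x+m-1$ with $x\in I_1$. There $c$ has the sign $\lambda^{m-1}$, and $|c|=v(\sigma)+v(\sigma-1)\ge2v(x)$. Since $B$ decreases beyond $\frac32$, it suffices to show $B(x+1)\le2v(x)$. Now

$$\frac{B(x+1)}{A(x)}=\frac{x}{x+1}\left[\Big(\frac{2x-1}{2x+3}\Big)^{1/4}+\frac32\Big(\frac{2x+1}{2x+5}\Big)^{1/4}\right]$$

increases with $x$. It is below $0.95$ at $x=1$ and below $1.22$ at $x=\frac32$, whereas $2v/A$ equals $1$ for $x<1$ and exceeds $2$ for $x\ge1$.

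On the remaining intervals $[\sigma_*,\tau-1)$, $[\tau-1,\sigma_*+1)$ and $[\sigma_*+1,\tau)$, the carrier equals $(\lambda+\frac12)w(\sigma-1)$, $\lambda w(\sigma-1)$ and $\frac\lambda2w(\sigma-2)$, respectively. In each case $w$ is evaluated in the last window before $\sigma_*$. So $c$ has a single sign after $\sigma_*$, and there

$$|c|\ge\tfrac12\min\{\tfrac12A(1),A(\tfrac32)\}>0.15>A(3)\ge B .$$

This gives property 1. Sign changes occur only for even $N$, at $\sigma=\frac32,\frac52,\dots,\sigma_*$. At these points $W=P$, which gives property 3.

The functions $B$ and $w$ have square-integrable singularities at the left ends of the windows. We remove them by setting $b_1$, $b_3$ and $w$ to zero on an initial segment of length $\eta$ of every window. This cutoff has period one, so it preserves $|c|\ge B$ and creates no new sign changes. The functions $P_\eta$ and $W_\eta$, now defined by Eqs. (9) and (10), converge uniformly to $P$ and $W$ as $\eta\to0$. Fix $\eta$ so that $P_\eta-W_\eta$ is everywhere within $\delta^2/2$ of $P-W$. All amplitudes are now bounded and piecewise smooth. Our control is

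$$f_p=q\,\big[S(t_p)+N^{-1/2}c(t_p/N)\big],\tag{11}$$

and we claim that, uniformly for $0\le\sigma\le\tau$,

$$\|\phi(\sigma N)\|^2=1-P_\eta(\sigma)+W_\eta(\sigma)+o(1).\tag{12}$$

To prove this we first replace the sum over pulses in Eq. (7) by an integral. If $\psi'$ is monotone and $|\psi'|\le\psi_0<2\pi$ on an interval, then $\sum_pe^{i\psi(p)}$ and $\int e^{i\psi(p)}dp$ over that interval differ by at most a constant depending on $\psi_0$ [17]. Our phases are of this type, with $\psi_0=q[2+\Phi'(\tau)]<2\pi$. By partial summation, the replacement costs $O(N^{-1/2})$ uniformly in $j$ and $\sigma$.

The signal part of the integral is uniformly bounded, by van der Corput's bound. It equals its stationary-phase value up to $o(1)$, uniformly as long as $\sigma_k$ and $3\sigma_k$ stay a fixed distance from $\sigma$ and from the jumps of $b_1$ and $b_3$. The excluded values of $k$ form a bounded number of intervals, whose total length tends to zero with that distance, uniformly in $\sigma$. Without the carrier, Eq. (7) is therefore a Riemann sum that converges to $1-P_\eta(\sigma)$.

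The carrier part is $\sqrt N\int_0^\sigma c(x)e^{iN\omega_jx}dx$. Put $r=N/2-j$, so that $|N\omega_j|\ge4|r|$ and $N\omega_j\to2\pi r$ for fixed $r$. Since $c$ has bounded variation, this part is $O(\sqrt N/(1+|r|))$. Its cross term with the rest of Eq. (7) is thus $O(N^{-1/2}\log N)$. By dominated convergence, its own contribution tends to

$$2\sum_{r\in\mathbb Z+N/2}\Big|\int_0^\sigma c(x)e^{2\pi irx}dx\Big|^2=2\sum_{r\in\mathbb Z+N/2}\Big|\int_{\sigma-1}^\sigma w(x)e^{2\pi irx}dx\Big|^2=W_\eta(\sigma).$$

The first equality uses $\lambda e^{2\pi ir}=-1$, and the second is Parseval's identity. This establishes Eq. (12).

For large $N$, Eq. (12) and property 2 give $a^2\ge\delta^2/4$ throughout. They also give $a^2\le2\delta^2$ wherever $W=P$, and $a^2\ge1-\epsilon(\tau)$ at the final time. By property 1, each $f_p$ is zero or has the sign of $c$. Whenever $c$ changes sign, we replace $a$ by $-a$ in the reference trajectory. Then $af_p\ge0$ always holds, and Eq. (6) determines the pulse durations one after another.

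No physical operation accompanies these replacements. By property 3, each changes the reference state by less than $3\delta$ in norm, and under unitary evolution such discrepancies at most add. The extra initial amplitude contributes another $\delta$. The actual switching sequence therefore satisfies

$$|\langle1|U|N\rangle|\ge\sqrt{1-\epsilon(\tau)}-(1+3\tau)\delta-o(1).$$

It has at most $(2\tau-1)N/\pi+1$ pulses, with two switches each. Since $\delta$ is arbitrary, this together with (A) proves (B).

We turn to the detuning switch, for which the carrier oscillates outside the band and does not radiate. We may assume $\tau>\frac12$. In Eq. (5) choose $\chi$ supported where $2\tau\sin k>1$ and $k\ne\pi/2$. Let $\zeta$ now be the restriction of $\xi$ to the bus. It obeys

$$i\dot\zeta=H_B\zeta+g(t)|2\rangle,\qquad g=x_1-\Delta x_2 .$$

Both $x_1$ and $x_2$ are $O(N^{-1/2})$ for all real $t$. This follows by integration by parts for $|t|\le N/4$ and from van der Corput's bound otherwise. Integration by parts also gives $\|\zeta(\tau N)\|\to0$. Moreover, $\|\zeta(t)\|\le\|\xi\|=\|\zeta(0)\|+o(1)$.

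As in Ref. [6], we make spin 1 imitate the fictitious spins, but we now do so with nonnegative pulse durations alone. Start from $\delta|1\rangle+\zeta(0)$, take $q=1/|\Omega|$, and set

$$\theta_p=q\Big[\beta+2\,\mathrm{Re}\,\frac{g(t_p)}{a_p}\Big],\qquad\beta=\frac4\delta\sup_t|g(t)|,\tag{13}$$

where $a_p$ is the amplitude of spin 1 just before kick $p$. Assume inductively that $|a_p|\ge\delta/2$ for $1\le p\le p_0$, so that $0\le\theta_p=O(N^{-1/2})$. We show that $\phi(t)=\zeta(t)+o(1)$ for $t<t_{p_0+1}$ and $t\le\tau N$, uniformly in $p_0$.

For this purpose, continue $a_p$ outside $1\le p\le p_0$ by free rotation at frequency $\Omega$, and define $\theta_p$ for all integers $p$ by Eq. (13). Then $a_pe^{i\Omega t_p}$ changes by $O(N^{-1/2})$ per step, and

$$\theta_pa_p=q\,\big[\,g(t_p)+\beta a_p+\overline{g(t_p)}\,a_p/\overline{a_p}\,\big].\tag{14}$$

Let $\mu$ be the measure consisting of point masses $\theta_pa_p$ at the times $t_p$, minus $g(t)\,dt$. Its variation on any unit interval is $O(N^{-1/2})$. Choose a rapidly decreasing function $h$ whose transform $\int h(s)e^{i\omega s}ds$ is $1$ for $|\omega|\le2$ and $0$ for $|\omega|\ge|\Omega|$.

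If $a_pe^{i\Omega t_p}$ were constant, the three terms of Eq. (14) would have frequencies in $[-2,2]$, at $\Omega$, and in $2\Omega+[-2,2]$. Sampling adds multiples of $2\pi|\Omega|$. All the resulting frequencies, except those of $g$ itself, have modulus at least $|\Omega|$. Poisson summation would then give $h*\mu=0$. Freezing $a_pe^{i\Omega t_p}$ at the kick nearest to $t$ changes the mass at $t_p$ by $O((1+|t-t_p|)/N)$. Hence $(h*\mu)(t)=O(1/N)$ for the actual measure.

The rest of $\mu$ is nonresonant. For $|\omega|\le2$,

$$\int_0^te^{i\omega s}(h*\mu)(s)\,ds=\int d\mu(u)\,e^{i\omega u}\int_{-u}^{t-u}h(s)e^{i\omega s}ds .$$

The inner integral differs from $\mathbf 1_{0<u\le t}$ by an amount that decays rapidly with the distance of $u$ from $\{0,t\}$. Since the spectrum of $H_B$ lies in $[-2,2]$, it follows that

$$Z(t)=-i\int_{(0,t]}e^{-iH_B(t-s)}|2\rangle\,\big[d\mu(s)-(h*\mu)(s)\,ds\big]$$

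has norm $O(N^{-1/2})$.

Now put $D=\phi-\zeta-Z$. A kick maps $\langle2|\phi\rangle$ to $e^{i\Delta\theta_p}\langle2|\phi\rangle-i\theta_pa_p+O(1/N)$, and $\langle2|\zeta+Z\rangle=O(N^{-1/2})$. Thus $D$ starts from zero and evolves under $H_B$ and the unitary phase kicks $e^{i\Delta\theta_p|2\rangle\langle2|}$, with a source $|2\rangle\,d\nu(s)$. The variation of $\nu$ on any unit interval is $O(1/N)$.

Such a source has a vanishing effect, because the amplitude it injects moves away from spin 2. Divide time into blocks of fixed integer length $R$. Omitting the phase kicks within a block changes that block's contribution to $D$ by $O(R^2N^{-3/2})$. What remains has squared norm at most

$$\iint|\Gamma_N(s-s')|\,d|\nu|(s)\,d|\nu|(s'),\qquad\Gamma_N(s)=\langle2|e^{-iH_Bs}|2\rangle ,$$

with both integrals taken over the block. For $|s|\le R$, $\Gamma_N(s)$ converges uniformly to the half-infinite chain's value $\int\rho(k)e^{-2is\cos k}dk$. This tends to zero as $|s|\to\infty$, by the Riemann–Lebesgue lemma. Each block therefore contributes at most $(R/N)[z_R+o(1)]$ to $\|D\|$, where $z_R\to0$ as $R\to\infty$. There are at most $\tau N/R+1$ blocks. Letting $N\to\infty$ and then $R\to\infty$ gives $D=o(1)$, and so $\phi=\zeta+o(1)$.

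Conservation of the norm now gives $|a|^2=\delta^2+\|\zeta(0)\|^2-\|\phi\|^2\ge\delta^2-o(1)$, which closes the induction. At time $\tau N$ we have $\phi=o(1)$, so $U[\delta|1\rangle+\zeta(0)]=a|1\rangle+o(1)$, with $|a|^2\to\delta^2+\int\chi^2\rho\,dk$. Taking the inner product with $U|N\rangle$ yields

$$|\langle1|U|N\rangle|^2\to\frac{\big(\int\chi\rho\,dk\big)^2}{\delta^2+\int\chi^2\rho\,dk}.$$

This approaches $1-\epsilon(\tau)$ as $\delta\to0$ and $\chi$ increases to the indicator function of the fast set. There are at most $|\Omega|\tau N$ pulses. Together with (A), this proves (C).

The same arguments cover an XY chain whose last coupling is weakened to a fixed $\alpha\in(0,1]$, as in the numerical study of Ref. [11]. The standing waves become

$$e_k(1)=\sqrt{\rho_\alpha(k)},\qquad e_k(d)=\sqrt{\rho_\alpha(k)}\;\frac{\sin kd+(1-\alpha^2)\sin k(d-2)}{\alpha\sin k}\quad(d\ge2),$$

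$$\rho_\alpha(k)=\frac2\pi\,\frac{\alpha^2\sin^2k}{\alpha^4+4(1-\alpha^2)\cos^2k}.$$

They are again complete and smooth in $k$. The spectrum of $H_B$ still lies in $[-2,2]$, and the limit of $\Gamma_N$ is unchanged. The proofs of (A) and (C) use nothing else about the receiver's end, so both hold with $\rho_\alpha$ in Eq. (3). For every fixed $\tau>\frac12$ the optimal error is then $O(\alpha^2)$. One weak coupling and one detuning switch thus give any fidelity below one, with $T/N$ arbitrarily close to the ballistic value $\frac12$.

We have found the exact long-chain trade-off between speed and fidelity for a wire controlled at the sender's end, and shown that a binary switch matches every other actuator placed there. For the XY chain this turns the numerical observation of Ref. [9] into a theorem and lowers the time from $10N$ to the optimal $8.1N$, with sequences that require no numerical search. The results are asymptotic, and we have not estimated the length at which they set in. Our pulses shorten as $N^{-1/2}$, and at $T=8.1N$ we use about $10N$ switches, compared with at most $4N$ in Ref. [9]. It remains open whether the plain switch attains the bound for the Heisenberg chain, or for the XY chain with $\frac12<\tau<\frac92$, and how disorder changes the trade-off.

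&nbsp;

[1] S. Bose, Phys. Rev. Lett. **91**, 207901 (2003).

[2] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[3] T. J. G. Apollaro, L. Banchi, A. Cuccoli, R. Vaia, and P. Verrucchi, Phys. Rev. A **85**, 052319 (2012).

[4] G. Lippner and Y. Shi, arXiv:2601.20237 (2026).

[5] T. J. Osborne and N. Linden, Phys. Rev. A **69**, 052315 (2004).

[6] H. L. Haselgrove, Phys. Rev. A **72**, 062326 (2005).

[7] S. G. Schirmer, I. C. H. Pullen, and P. J. Pemberton-Ross, Phys. Rev. A **78**, 062339 (2008).

[8] D. Burgarth, V. Giovannetti, and S. Bose, Phys. Rev. A **75**, 062327 (2007).

[9] S. G. Schirmer and P. J. Pemberton-Ross, arXiv:0907.1887 (2009).

[10] D. Burgarth, K. Maruyama, M. Murphy, S. Montangero, T. Calarco, F. Nori, and M. B. Plenio, Phys. Rev. A **81**, 040303(R) (2010).

[11] D. S. Acosta Coden, S. S. Gómez, A. Ferrón, and O. Osenda, Phys. Lett. A **387**, 127009 (2021).

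[12] J. Lee, C. Arenz, H. Rabitz, and B. Russell, arXiv:1803.00027 (2018).

[13] Y. Naceur and L. Balada Gaggioli, arXiv:2606.24645 (2026).

[14] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, Sec. 1.

[15] N. Konno, Phys. Rev. E **72**, 026113 (2005).

[16] J. A. Infante and E. Zuazua, ESAIM Math. Model. Numer. Anal. **33**, 407 (1999).

[17] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Lemma 4.8.
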